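\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wrap}{\operatorname{wrap}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The Gehring link problem]{The Gehring link problem for two-bridge links and torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

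\begin{abstract}
We study the least total length of a link of a given isotopy type whose two components stay at distance at least one from each other. No thickness is imposed on the components themselves. We determine this length, up to a universal factor, for all two-bridge links and all torus links with two components. For a two-bridge link it is comparable to the wrapping number, whereas the classical estimate gives at most the square root of this number. The proof uses two $\rho$-invariants of the double branched cover. The length controls neither of them, but it controls their difference. We prove a similar estimate for the Rasmussen invariant and deduce that the length of an alternating link grows at least linearly with its linking number.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Gehring asked whether two linked closed curves in $\RR^3$ at distance at least $1$ from each other must both have length at least $2\pi$. This was confirmed by Ortel and by Edelstein and Schwarz \cite{ES}; see \cite{Gage,BS} for higher dimensions. The general \emph{Gehring link problem} asks for the least length of a prescribed link under the same constraint. Cantarella, Fu, Kusner, Sullivan and Wrinkle \cite{CFKSW} developed its variational theory for a prescribed link homotopy class. For two components such a class remembers only the linking number.

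In this paper we prescribe the \emph{isotopy} class. As far as we know, the order of magnitude of the least length was then unknown even for the $(2,2n)$ torus link, where the standard bounds are of order $\sqrt n$ and $n$. We find this order of magnitude for all two-bridge links and all two-component torus links. We do not find the exact values.

For the ropelength, where each component must also keep away from itself, linear lower bounds were obtained by Diao \cite{Diao1,Diao2}. They rest on the fact that the length of a thick link bounds its braid index and its arc index. Nothing of this kind holds in Gehring's setting, since strands of one component can form an arbitrary tangle at no cost in length. We therefore work with \emph{differences} of invariants, chosen so that the contributions of such tangles cancel.

The rest of the introduction summarizes the results.

\subsection{The Gehring length}\label{SS:Ilength}
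A \emph{colored link} is a smooth link $L\subset\RR^3\subset S^3$ together with a partition $L=L_1\cup L_2$ into two non-empty sublinks, called the colors. A two-component link is colored by its components. We call $L$ \emph{separated} if $\operatorname{dist}(L_1,L_2)\ge1$. The \emph{Gehring length} $G(L)$ is the infimum of the total lengths of the separated colored links isotopic to $L$.

If $L$ is separated and its colors have lengths $\ell_1,\ell_2$, then by the Gauss integral the average number of crossings between $L_1$ and $L_2$ in a planar projection is at most $\ell_1\ell_2/2\pi$, cf.\ \cite{FrHe,CKS}. Hence
\begin{equation}\label{E:classical}
	G(L)\ \ge\ \sqrt{8\pi\, m(L)},
\end{equation}
where $m(L)\ge 2|\lk(L_1,L_2)|$ is the least number of crossings between the two colors in a diagram of $L$.

\subsection{Two-bridge links}\label{SS:Itwobridge}
Suppose that $L_1$ is an unknot. The \emph{wrapping number} $\wrap(L)$ is the least number of points in which $L_2$ meets a disc bounded by $L_1$. Since $m(L)\le2\wrap(L)$, the bound \eqref{E:classical} is at best of order $\sqrt{\wrap(L)}$. Our main result, Theorem~\ref{T:twobridge}, says that \emph{there is a constant $c>0$ such that every two-bridge link with two components satisfies}
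\begin{equation}\label{E:Itwobridge}
	c\,\wrap(L)\ \le\ G(L)\ \le\ 2\pi\big(\wrap(L)+1\big).
\end{equation}
The lower bound fails for general links with unknotted components, cf.\ Remark~\ref{R:cables}.

\subsection{The relative $\rho$-invariant}\label{SS:Irho}
Let $\Sigma$ be the double cover of $S^3$ branched along a non-split colored link $L$. The coloring defines a flat line bundle $\beta$ over $\Sigma$. Theorem~\ref{T:relrho} states that \emph{for every flat Hermitian bundle $E$ over $\Sigma$}
\begin{equation}\label{E:Irho}
	\big|\,\rho(\Sigma,E\otimes\beta)-\rho(\Sigma,E)\,\big|\ \le\ C\operatorname{rank}(E)\,G(L).
\end{equation}
Here $\rho$ is the invariant of Atiyah, Patodi and Singer. Throughout the paper $C$ denotes an absolute constant, which may change from one formula to the next.

Cheeger and Gromov \cite{ChGr} bounded $\rho$-invariants by the volume of a metric of bounded geometry. Cha \cite{Cha} bounded $L^2$-$\rho$-invariants by the size of a triangulation and applied this to the complexity of lens spaces. In our situation the complexity of $\Sigma$ is not controlled by $G(L)$. However, $\beta$ is trivial over the uncontrolled part of $\Sigma$, and a gluing argument removes this part from the difference \eqref{E:Irho}. For a two-bridge link $\Sigma$ is a lens space, and we obtain \eqref{E:Itwobridge} by letting $E$ run through all flat line bundles.

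\subsection{Torus links and alternating links}\label{SS:Is}
Let $s$ denote the Rasmussen invariant. By Theorem~\ref{T:s}, every oriented colored link satisfies
\[
	\big|\,s(L)-s(L_1)-s(L_2)+1-2\lk(L_1,L_2)\,\big|\ \le\ 15\,G(L).
\]
We deduce that for coprime $p,q\ge1$ the torus link $T(2p,2q)$ satisfies
\begin{equation}\label{E:Itorus}
	\frac{p+q}{15}\ \le\ G\big(T(2p,2q)\big)\ \le\ 2\pi(p+q),
\end{equation}
while \eqref{E:classical} gives the order $\sqrt{pq}$. We also deduce that $G(L)\ge|\lk(L_1,L_2)|/15$ \emph{for every non-split alternating link}. We do not know whether the upper bounds in \eqref{E:Itwobridge} and \eqref{E:Itorus} are the exact values.

\section{The $\rho$-invariant of a triangulated $3$-manifold}\label{S:rho}

This section collects two estimates for $\rho$-invariants. Both are variants of known results. We give the proofs because we need constants which are uniform in the flat bundle.

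\subsection{The $\rho$-invariant}\label{SS:rho}
All flat bundles are assumed to be Hermitian. Let $Y$ be a closed oriented Riemannian $3$-manifold and let $E$ be a flat bundle of rank $r$ over $Y$. Let $B$ be the odd signature operator on forms of even degree and let $B_E$ be its twist by $E$. The number
\[
	\rho(Y,E)\ :=\ \eta(B_E)-r\,\eta(B)
\]
does not depend on the metric and changes sign with the orientation. If $Y=\partial W$ and $E$ extends to a flat bundle over the compact oriented manifold $W$, then
\begin{equation}\label{E:APS}
	\rho(Y,E)\ =\ r\sign(W)-\sign(W,E),
\end{equation}
cf.\ \cite[Theorem~2.4]{APS2}.

\subsection{Flat bundles which agree on a submanifold}\label{SS:agree}
Suppose that a closed surface $F$ divides $Y$ into compact pieces $X$ and $Z$. None of these manifolds needs to be connected. Let $E_0,E_1$ be flat bundles of rank $r$ over $Y$ with a fixed isomorphism of their restrictions to $Z$. Over the double $DX:=X\cup_F(-X)$ we obtain a flat bundle $E_{10}$, equal to $E_1$ on $X$ and to $E_0$ on $-X$.

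The following lemma is a crude form of Wall's non-additivity theorem \cite{Wall}; see \cite{KL} for exact gluing formulas.

\begin{lemma}\label{L:glue}
$\big|\,\rho(Y,E_1)-\rho(Y,E_0)-\rho(DX,E_{10})\,\big|\le 4r\,b_1(F)$.
\end{lemma}

\begin{proof}
Let $P_1,P_2,P_3$ be oriented $3$-manifolds with boundary $F$ and let $H$ be a hexagon. Form a $4$-manifold
\begin{equation}\label{E:W}
	W\ :=\ (F\times H)\ \cup\ \bigsqcup_{j=1}^3\big(P_j\times[0,1]\big)
\end{equation}
by gluing the three copies of $F\times[0,1]$ to the products of $F$ with three pairwise disjoint sides of $H$. For a suitable orientation,
\[
	\partial W\ =\ (P_1\cup_F-P_2)\ \sqcup\ (P_2\cup_F-P_3)\ \sqcup\ (P_3\cup_F-P_1).
\]
Take $P_1=X$ with the bundle $E_1$, $P_2=-Z$ with the bundle $E_0\simeq E_1$, and $P_3=X$ with the bundle $E_0$. These bundles define a flat bundle $E$ over $W$. By \eqref{E:APS},
\[
	\rho(Y,E_1)-\rho(Y,E_0)-\rho(DX,E_{10})\ =\ r\sign(W)-\sign(W,E).
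\]
Each of the four pieces in \eqref{E:W} deforms into $\partial W$. Hence their homology classes lie in the kernel of the intersection form on $H_2(W;E)$. By the Mayer--Vietoris sequence, the span of these classes has codimension at most $2\dim H_1(F;E)\le2r\,b_1(F)$. Thus $|\sign(W,E)|\le2r\,b_1(F)$. In the same way $|\sign(W)|\le2b_1(F)$.
\end{proof}

\begin{proposition}\label{P:bound}
If $Y$ has a triangulation with $t$ tetrahedra, then $|\rho(Y,E)|\le Crt$ for every flat bundle $E$ of rank $r$.
\end{proposition}

We first reduce the proposition to manifolds of bounded geometry. Then we use the heat kernel argument of Cheeger and Gromov \cite{ChGr}, cf.\ also \cite{Ram}.

\subsection{Reduction to bounded geometry}\label{SS:bounded}
Let $X$ be the complement in $Y$ of small open balls around the vertices. The bundle $E$ is trivial over these balls. Lemma~\ref{L:glue}, with $E_1=E$ and $E_0$ trivial, gives
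\begin{equation}\label{E:puncture}
	\rho(Y,E)\ =\ \rho(DX,E_{10}).
\end{equation}

The manifold $X$ is a union of $t$ tetrahedra, truncated at their vertices and edges, and of tubes around the edges. The tube around an edge of degree $m$ is the product of an $m$-gon with an interval. Using concentric polygons with $m,\lceil m/2\rceil,\lceil m/4\rceil,\dots$ sides, we triangulate the $m$-gon with at most $Cm$ triangles and with valence at most $C$, without subdividing its boundary. The sum of the degrees of the edges is $6t$. After a barycentric subdivision we obtain a triangulation of $DX$ with at most $Ct$ tetrahedra, in which every vertex belongs to at most $C$ tetrahedra.

Make these tetrahedra regular with unit edges. Away from the vertices, round off the cone singularity along each edge in a way which depends only on its degree. Then smooth the metric near each vertex, making one choice for each combinatorial type of a vertex star. Only finitely many local models occur. After a fixed rescaling, we obtain a metric on $DX$ with volume at most $Ct$, with injectivity radius at least $2$, and with absolute bounds on the curvature and on each of its derivatives.

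\subsection{Proof of Proposition~\ref{P:bound}}\label{SS:prbound}
By \eqref{E:puncture} we may assume that $Y$ itself carries a metric as in Subsection~\ref{SS:bounded}. On every ball of radius less than $2$ the operator $B_E$ is isomorphic to the direct sum of $r$ copies of $B$. Local elliptic estimates and the Sobolev embedding therefore show that $(1+B_E^2)^{-1}$ maps $L^2$ to $L^\infty$ with norm at most $C$. The bundle on which it acts has rank $4r$. Computing the Hilbert--Schmidt norm from the integral kernel, we get
\begin{equation}\label{E:trace}
	\Tr\,(1+B_E^2)^{-2}\ \le\ Crt.
\end{equation}
The same estimate holds for $B$, with $r=1$.

Set $h(u):=\Tr\big(B_Ee^{-uB_E^2}\big)-r\Tr\big(Be^{-uB^2}\big)$. Cutting off the Fourier transform by a fixed bump function equal to $1$ near $0$, write
\[
	\lambda e^{-u\lambda^2}\ =\ f_u(\lambda)+g_u(\lambda),\qquad 0<u\le1,
\]
where $\hat f_u$ is supported in $[-1,1]$ and $|g_u(\lambda)|\le Cu(1+\lambda^2)^{-2}$. By finite propagation speed, $\Tr f_u(B_E)=r\Tr f_u(B)$. Hence \eqref{E:trace} gives $|h(u)|\le Crt\,u$ for $u\le1$. In particular, the Mellin formula
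\[
	\rho(Y,E)\ =\ \frac1{\sqrt\pi}\int_0^\infty u^{-1/2}h(u)\,du
\]
holds without regularization, and the integral over $(0,1]$ is bounded by $Crt$. Since
\[
	\frac1{\sqrt\pi}\int_1^\infty u^{-1/2}|\lambda|e^{-u\lambda^2}du\ \le\ e^{-\lambda^2}\ \le\ C(1+\lambda^2)^{-2},
\]
the integral over $[1,\infty)$ is also bounded by $Crt$, again by \eqref{E:trace}.\hfill$\square$

\section{The relative $\rho$-invariant of a colored link}\label{S:relrho}

Here we prove the estimate \eqref{E:Irho}. A link is called \emph{non-split} if no sphere in its complement has components of the link on both sides.

\subsection{The line bundle defined by a coloring}\label{SS:beta}
Let $L=L_1\cup L_2$ be a colored link and let $\Sigma$ be the double cover of $S^3$ branched along $L$. Denote by $\phi_i:\pi_1(S^3\setminus L)\to\ZZ/2$ the linking number with $L_i$ modulo $2$. The complement of the branch set in $\Sigma$ has fundamental group $\ker(\phi_1+\phi_2)$. On this subgroup $\phi_1=\phi_2$, and this homomorphism vanishes on the squares of the meridians. So it defines a character
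\[
	\beta:\ \pi_1(\Sigma)\ \to\ \{\pm1\}.
\]
It takes the value $-1$ on the product of a meridian of $L_1$ and a meridian of $L_2$. We use the same letter for the corresponding flat line bundle.

If a ball in $S^3$ is disjoint from $L_i$, then $\phi_i$ vanishes on the loops in this ball. Hence \emph{$\beta$ is trivial over the preimage of every ball which meets only one color}.

\begin{definition}\label{D:relrho}
The \emph{relative $\rho$-invariant} of $L$ with coefficients in a flat bundle $E$ over $\Sigma$ is
\[
	\delta(L,E)\ :=\ \rho(\Sigma,E\otimes\beta)-\rho(\Sigma,E).
\]
\end{definition}

\begin{theorem}\label{T:relrho}
Let $L$ be a non-split colored link. Then $|\delta(L,E)|\le Cr\,G(L)$ for every flat bundle $E$ of rank $r$ over $\Sigma$.
\end{theorem}

The proof takes up the remainder of this section. Its first step does not require $L$ to be non-split.

\begin{lemma}\label{L:cubes}
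Let $L$ be a separated colored link of length $\ell$. There is a cubical grid in $\RR^3$ such that
\begin{enumerate}
\item no closed cube meets both colors;
\item $L$ misses the edges and is transverse to the faces;
\item the number $N$ of points in which $L$ meets the faces is at most $3\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take cubes of side $1/2$. Their diameter is less than $1$, which gives (1). Apply a random rotation and translation to the grid. Then (2) holds almost surely. The mean of $|\langle u,v\rangle|$ over unit vectors $u$ is $|v|/2$, so each of the three families of planes meets $L$ in $\ell$ points on average. Hence some position satisfies (2) and (3).
\end{proof}

If $L$ is non-split, then by (1) every cube which meets $L$ has a face which meets $L$. In particular $N\ge1$, and
\begin{equation}\label{E:third}
	G(L)\ \ge\ 1/3.
\end{equation}

\subsection{A graph which carries the link}\label{SS:graph}
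Let $L$ be separated and non-split, and fix a grid as in Lemma~\ref{L:cubes}. Rescale and choose coordinates so that the cubes have side $4$ and centers in $4\ZZ^3$. Let $\Gamma$ be the graph whose vertices are the centers of the cubes meeting $L$. Two vertices are joined by a straight edge $e$ if their cubes have a common face which meets $L$, say in $k_e$ points. Then $\sum_ek_e=N$, and the length of $\Gamma$ is at most $4N$.

For a vertex $v$ set $B_v:=v+[-1,1]^3$. For an edge $e$ from $v$ to $v+(4,0,0)$ consider the rectangle
\[
	R_e\ :=\ v+[1,3]\times[0,1]\times\{0\}.
\]
For the other edges define $R_e$ by permuting the coordinates cyclically. Move the points of $L$ within each face onto the corresponding rectangle. Then stretch a thin collar of the boundary of each cube until it fills the complement of $B_v$ in this cube. After this isotopy each $B_v$ meets only one color, and the part of $L$ in
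\[
	X_0\ :=\ S^3\setminus\bigcup_v\operatorname{int}B_v
\]
consists of $k_e$ segments parallel to $e$ in each $R_e$. We have no information about the tangles $L\cap B_v$.

\begin{lemma}\label{L:triangulation}
The manifold $X_0$ has a triangulation with at most $CN$ tetrahedra whose $1$-skeleton contains $L\cap X_0$.
\end{lemma}

\begin{proof}
A further isotopy carries $L$ into an arbitrarily small neighborhood of $\Gamma$, with a part of $L$ near each component of $\Gamma$. Since $L$ is non-split, every round sphere with points of $\Gamma$ on both sides meets $\Gamma$. Therefore $\diam\Gamma\le4N$, and a ball of radius $a\le\frac12\diam\Gamma$ centered on $\Gamma$ contains a part of $\Gamma$ of length at least $a$. It follows that for every $a>0$ an $a$-separated subset of $\Gamma$ has at most $1+8N/a$ points.

We now use an octree, as in \cite{BEG}. After a translation by a vector in $4\ZZ^3$, the closed $2$-neighborhood $U$ of $\Gamma$ lies in the interior of a cube $Q=[0,2^m]^3$ with $2^m\le CN$. Starting with $Q$, divide into eight equal parts every cube of side greater than $1$ which meets $U$. By the previous paragraph, at most $C(1+2^{-j}N)$ cubes of side $2^j$ are divided. Summing over $j\le m$, we see that the resulting tiling of $Q$ has at most $CN$ tiles. All tiles which meet $U$ are unit cubes.

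The tiles and the closure of $S^3\setminus Q$ are the $3$-cells of a regular cell decomposition of $S^3$, in which the boundary of each cell is subdivided by its smaller neighbors. The vertices are the corners of the tiles, and each of them lies on at most six edges. So there are at most $CN$ edges. The cubes $B_v$ and the rectangles $R_e$ are subcomplexes.

Subdivide the rectangles $R_e$ along the $N$ segments of $L\cap X_0$. This adds at most $CN$ edges. Every edge lies on at most four $2$-cells, and every $2$-cell lies on two $3$-cells. Hence the barycentric subdivision has at most $16$ tetrahedra for each edge. Its restriction to $X_0$ is the required triangulation.
\end{proof}

\subsection{Proof of Theorem~\ref{T:relrho}}\label{SS:prrelrho}
Take a separated representative of $L$ of length $\ell$ and apply the construction of Subsection~\ref{SS:graph}. Let $X$ and $Z$ be the preimages in $\Sigma$ of $X_0$ and of $\bigcup_vB_v$, and let $F$ be their common boundary. The surface $F$ is a double cover of a union of spheres with $2N$ branch points in total. Hence $b_1(F)\le2N$.

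The triangulation of Lemma~\ref{L:triangulation} lifts to $X$. After two barycentric subdivisions we obtain a triangulation of $DX$ with at most $CN$ tetrahedra.

By Subsection~\ref{SS:beta}, the bundles $E_1:=E\otimes\beta$ and $E_0:=E$ are isomorphic over $Z$. Lemma~\ref{L:glue} and Proposition~\ref{P:bound} give
\[
	|\delta(L,E)|\ \le\ |\rho(DX,E_{10})|+8rN\ \le\ CrN.
\]
Since $N\le3\ell$, the theorem follows by taking the infimum over the representatives.\hfill$\square$

\section{Two-bridge links}\label{S:twobridge}

We now compute the relative $\rho$-invariants of a two-bridge link and show that they detect its wrapping number.

\subsection{The pillowcase}\label{SS:pillow}
Let $S$ be the quotient of $\RR^2$ by the group generated by the half-turns about the points of $\ZZ^2$. It is a sphere with four marked points, which correspond to $\ZZ^2/2\ZZ^2$. We give a marked point color $1$ if its first coordinate is even and color $2$ otherwise.

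Call a primitive vector $v\in\ZZ^2$ \emph{admissible} if its first coordinate is even. The lines with direction $v$ through the points of $\ZZ^2$ then project to two disjoint arcs $a(v)$ and $b(v)$, which join the marked points of color $1$ and of color $2$ respectively. Pushing these arcs into a ball bounded by $S$ gives a trivial tangle.

Every two-bridge link with two components is the union $L(n,q)$ of the trivial tangles defined by $(0,1)$ and by an admissible vector $(2n,q)$ with $n\ge1$. (We do not count the trivial link as a two-bridge link.) Its components are unknotted, and its double branched cover is the lens space of type $(2n,q)$, cf.\ \cite[Ch.~12]{BZ}. In particular, $L(n,q)$ is non-split.

\begin{theorem}\label{T:twobridge}
There is a constant $c>0$ such that every two-bridge link $L$ with two components satisfies
\[
	c\,\wrap(L)\ \le\ G(L)\ \le\ 2\pi\big(\wrap(L)+1\big).
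\]
\end{theorem}

\subsection{A walk on the integers}\label{SS:walk}
For an admissible vector $(2n,q)$ with $n\ge1$ set
\[
	e_i\ :=\ (-1)^{\lfloor iq/n\rfloor}\quad(0<i<n),\qquad
	S_m\ :=\ e_1+\dots+e_m\quad(0\le m<n),
\]
and
\[
	R(n,q)\ :=\ \max_mS_m-\min_mS_m.
\]
Such walks are classical in the study of Alexander polynomials of two-bridge links, cf.\ \cite{Hartley}. We will compare $R(n,q)$ both with the wrapping number and with the relative $\rho$-invariants.

If $n\ge2$, the Farey parents of $q/n$ give a decomposition
\[
	(n,q)\ =\ (n',q')+(n'',q''),\qquad n',n''\ge1,\qquad |n'q''-n''q'|=1.
\]
Since $q$ is odd, we can choose the notation so that $q'$ is odd and $q''$ is even. Then $(2n',q')$ is admissible.

\begin{lemma}\label{L:range}
$R(n,q)\ge R(n',q')+1$.
\end{lemma}

\begin{proof}
For $0<i<n'$ the number $iq'/n'$ is at distance at least $1/n'$ from $\ZZ$ and at distance less than $1/n$ from $iq/n$. So these two numbers have the same integer part. Thus the walk of $(n',q')$ is $S_0,\dots,S_{n'-1}$. Similarly, $e_i=(-1)^{\lfloor iq''/n''\rfloor}$ for $0<i<n''$. As $q''$ is even, this gives $e_{n''-i}=-e_i$ in this range. Hence $S_{n''-1}=0$ and $S_{n''}=\pm1$.

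As $q$ is odd, $e_{n-i}=e_i$. Therefore
\begin{equation}\label{E:symmetry}
	S_m+S_{n-1-m}\ =\ S_{n-1}.
\end{equation}
Let $M,\mu$ be the maximum and the minimum of the walk of $(n,q)$, and let $M',\mu'$ be those of the walk of $(n',q')$. By \eqref{E:symmetry} we have $M+\mu=S_{n-1}$. For the same reason $M'+\mu'=S_{n'-1}$. Using \eqref{E:symmetry} once more, we get
\[
	(M-M')-(\mu'-\mu)\ =\ S_{n-1}-S_{n'-1}\ =\ S_{n''}\ =\ \pm1.
\]
Both brackets on the left are non-negative, so their sum is at least $1$.
\end{proof}

The disc in the next proof is built level by level, as are the surfaces of Floyd and Hatcher \cite{FlHa}.

\begin{lemma}\label{L:wrap}
$\wrap\big(L(n,q)\big)\le R(n,q)+1$.
\end{lemma}

\begin{proof}
Call two admissible vectors \emph{adjacent} if their determinant is $\pm2$. The vectors $(2n,q)$ and $(2n',q')$ are adjacent, and every admissible vector $(2,q)$ is adjacent to $(0,1)$. By Lemma~\ref{L:range} and induction on $n$, there is a sequence
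\[
	v_0=(0,1),\ v_1,\ \dots,\ v_d=(2n,q),\qquad d\le R(n,q)+1,
\]
of admissible vectors in which consecutive terms are adjacent.

Up to signs, a matrix in $GL_2(\ZZ)$ takes $v_{j-1}$ and $v_j$ to $(0,1)$ and $(2,1)$. It induces a homeomorphism of $S$ which preserves the colors. The open segment from $(0,0)$ to $(2,1)$ misses the lines $x\in2\ZZ$ and crosses the lines $x\in1+2\ZZ$ once. Hence $a(v_{j-1})\cup a(v_j)$ is a simple closed curve which separates the two marked points of color $2$. Let $\Delta_j\subset S$ be a disc bounded by this curve.

Insert between the two trivial tangles the product $S\times[0,d+1]$ with four vertical strands. In each trivial tangle, the strand of color $1$ and the arc $a(v_0)$, respectively $a(v_d)$, bound a disc which misses the other strand. The union of these two discs with
\[
	\bigcup_{j=0}^{d}a(v_j)\times[j,j+1]\ \cup\ \bigcup_{j=1}^{d}\Delta_j\times\{j\}
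\]
is an embedded disc bounded by $L_1$. It meets $L_2$ in $d$ points, one in each $\Delta_j\times\{j\}$.
\end{proof}

\subsection{The relative $\rho$-invariants of a two-bridge link}\label{SS:lens}
Let $L=L(n,q)$ and $\zeta=e^{\pi\sqrt{-1}/n}$. Then $\Sigma$ is the quotient of $S^3\subset\mathbb{C}^2$ by the cyclic group of order $2n$ generated by $\operatorname{diag}(\zeta,\zeta^q)$. Let $E_k$ be the flat line bundle with holonomy $\zeta^k$ along this generator. By \cite[Proposition~2.12]{APS2}, for a suitable orientation,
\[
	\rho(\Sigma,E_k)\ =\ \frac1{2n}\sum_{j=1}^{2n-1}\big(1-\zeta^{jk}\big)\cot\frac{\pi j}{2n}\,\cot\frac{\pi jq}{2n}.
\]
These numbers were used by Casson and Gordon \cite{CaGo} to study slice two-bridge knots. The only character of order two is $E_n$, so $\beta=E_n$. Writing $\delta(k):=\delta(L,E_k)$, we get
\begin{equation}\label{E:delta}
	\delta(k)\ =\ \frac1n\sum_{j\ \mathrm{odd}}\zeta^{jk}\cot\frac{\pi j}{2n}\,\cot\frac{\pi jq}{2n}.
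\end{equation}
Here and below $j$ runs through the odd integers between $0$ and $2n$.

\begin{lemma}\label{L:delta}
$\max_k|\delta(k)|\ge R(n,q)-1$.
\end{lemma}

\begin{proof}
Let $\varepsilon(k)\in\{0,\pm1\}$ be the sign of $\sin(\pi k/n)$. Since $\varepsilon(k+n)=-\varepsilon(k)$, the even Fourier coefficients of $\varepsilon$ on $\ZZ/2n$ vanish. For odd $j$,
\[
	\sum_{k=0}^{2n-1}\varepsilon(k)\zeta^{-jk}\ =\ 2\sum_{k=1}^{n-1}\zeta^{-jk}
	\ =\ 2\,\frac{\zeta^j+1}{\zeta^j-1}\ =\ -2\sqrt{-1}\,\cot\frac{\pi j}{2n}.
\]
Thus
\[
	\varepsilon(k)\ =\ -\frac{\sqrt{-1}}n\sum_{j\ \mathrm{odd}}\zeta^{jk}\cot\frac{\pi j}{2n}.
\]
Since $(\zeta^{jq}-1)\cot\frac{\pi jq}{2n}=\sqrt{-1}\,(\zeta^{jq}+1)$, formula \eqref{E:delta} gives
\[
	\delta(k+q)-\delta(k)\ =\ -\varepsilon(k)-\varepsilon(k+q).
\]
We have $\varepsilon(0)=0$ and $\varepsilon(iq)=e_i$ for $0<i<n$. Hence
\[
	\delta(mq)\ =\ \delta(0)-(S_{m-1}+S_m),\qquad 0<m<n.
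\]
We may assume that $R(n,q)\ge1$. Let $M$ and $\mu$ be the maximum and the minimum of the walk. Then $S_{m-1}+S_m$ takes the values $2M-1$ and $2\mu+1$. So two values of $\delta$ differ by $2R(n,q)-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:twobridge}}\label{SS:prtwobridge}
By Lemmas~\ref{L:wrap} and~\ref{L:delta}, Theorem~\ref{T:relrho} and \eqref{E:third},
\begin{equation}\label{E:chain}
	\wrap(L)\ \le\ R(n,q)+1\ \le\ 2+\max_k|\delta(k)|\ \le\ C\,G(L).
\end{equation}

For the upper bound, let $O_1$ and $O_2$ be unit circles in perpendicular planes, each passing through the center of the other. They form a Hopf link, and the distance between them is $1$. Isotope $L$ so that $L_1=O_1$ and $L_2$ lies in a thin solid torus around $O_2$, with a meridian disc which meets $L_2$ in $\wrap(L)$ points. Stretch a product neighborhood of this disc over almost all of the solid torus, and shrink the remaining tangle into a tiny ball. The length of $L_2$ then comes arbitrarily close to $2\pi\wrap(L)$, and its distance from $L_1$ comes arbitrarily close to $1$. A small dilation completes the proof.\hfill$\square$

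\begin{remark}\label{R:lkzero}
The link $L(4a^2,4a-1)$ has Conway notation $C(2a,2,-2a)$ and linking number zero. So it is link homotopically trivial. For this link $e_1=\dots=e_a=1$, and \eqref{E:chain} shows that its Gehring length is at least $ca$.
\end{remark}

\begin{remark}\label{R:cables}
Replace $O_1$ and $O_2$ by thin unknotted cables which run $k$ times around them. The resulting link has Gehring length at most $4\pi k$. Its linking number is $\pm k^2$, so its wrapping number is at least $k^2$. Thus in Theorem~\ref{T:twobridge} it is not enough to assume that both components are unknotted.
\end{remark}

\section{The Rasmussen invariant of a colored link}\label{S:s}

In this last section we cancel the tangles of one color in a different way, by comparing $L$ with $L_1$ and $L_2$. This gives explicit constants. All links in this section are oriented.

\subsection{The Rasmussen invariant}\label{SS:s}
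Let $s$ be the invariant of Rasmussen \cite{Ras}, extended to links by Beliakova and Wehrli \cite{BW}. Set $\nu(L):=s(L)-1$ and $\nu(\emptyset):=0$. We use the following properties.
\begin{enumerate}
\item[(a)] $\nu$ is additive under split unions and does not change when the orientations of all components are reversed.
\item[(b)] If $A\subset S^3\times[0,1]$ is a smooth oriented cobordism from $L$ to $L'$ and every component of $A$ meets both ends, then $|\nu(L)-\nu(L')|\le-\chi(A)$.
\item[(c)] If $L$ has a diagram with writhe $w$ and with $o$ Seifert circles, then $|\nu(L)-w|\le o$.
\item[(d)] The positive torus knot $T(p,q)$ has $s=(p-1)(q-1)$.
\item[(e)] For a non-split alternating link $s=-\sigma$, where the signature $\sigma$ is normalized to be $-1$ on the positive Hopf link.
\end{enumerate}
For (a), (b) and (d) see \cite{Ras,BW}. Property (c) is the inequality $\nu\ge w-o$ of \cite{Pla,Shu}, applied to $L$ and to its mirror image $\bar L$, together with the inequality $\nu(L)+\nu(\bar L)\le0$ of \cite{BW}. Property (e) follows from Lee's theorem on the Khovanov homology of alternating links \cite{Lee}.

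\begin{theorem}\label{T:s}
Every oriented colored link $L=L_1\cup L_2$ satisfies
\begin{equation}\label{E:s}
	\big|\,\nu(L)-\nu(L_1)-\nu(L_2)-2\lk(L_1,L_2)\,\big|\ \le\ 15\,G(L).
\end{equation}
\end{theorem}

We prove the theorem in Subsections~\ref{SS:tangle}--\ref{SS:prs}.

\subsection{Replacing a tangle}\label{SS:tangle}
Suppose that $L$ meets a ball $B$ in a tangle $T$ with $2k$ endpoints. Let $T'$ be a tangle with the same oriented endpoints which consists of $k$ arcs. Let $L'$ be the link obtained by replacing $T$ with $T'$. Gluing $(B,T)$ to $-(B,T')$ gives a link $K$ in $S^3$. Note that $K$ does not depend on the part of $L$ outside of $B$.

\begin{lemma}\label{L:tangle}
$|\nu(L)-\nu(L')-\nu(K)|\le k$.
\end{lemma}

\begin{proof}
For $k=0$ this is (a). For $k\ge1$ apply the construction \eqref{E:W} to pairs. Take $(B,T)$ for $P_1$, the complementary ball with its tangle and with reversed orientations for $P_2$, and $(B,T')$ for $P_3$. Then $W$ is the complement of three balls in $S^4=(S^2\times D^2)\cup(B^3\times S^1)$. It contains an oriented surface $A$ with boundary $L\sqcup-L'\sqcup-K$. This surface is made of $2k$ hexagons and of the products of the three tangles with an interval, glued along $6k$ segments. Hence
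\[
	\chi(A)\ =\ 2k+3k-6k\ =\ -k.
\]
Remove from $W$ a neighborhood of an arc which misses $A$ and joins the boundary spheres containing $L'$ and $K$. Then $A$ becomes a cobordism in $S^3\times[0,1]$ from $L$ to the split union of $L'$ and $K$.

A component of $A$ either contains a hexagon or is the product of an interval with a component of $L$ disjoint from $\partial B$. In both cases it meets both ends. The lemma follows from (a) and (b).
\end{proof}

\subsection{A diagram with few Seifert circles}\label{SS:diagram}
Let $L$ be a separated colored link of length $\ell$, and fix a grid as in Lemma~\ref{L:cubes}. Let $N_i$ be the number of points in which $L_i$ meets the faces, so that $N_1+N_2=N\le3\ell$. We will replace the tangle in every cube by arcs which turn in one direction about a vertical axis. A related count of Seifert circles, column by column, appears in Diao's work on lattice links \cite{Diao1}.

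In each vertical column of cubes let $\theta$ be the polar angle about its axis. In each cube which meets $L$ take a slightly smaller concentric cube $B_j$. After a small isotopy near the faces, the part of $L$ outside of the cubes $B_j$ consists of $N$ short segments with disjoint projections to the horizontal plane. We arrange that these segments miss the axes, that their endpoints on each $\partial B_j$ have distinct angles, and that $\theta$ strictly increases along the segments which cross horizontal faces.

In each $B_j$ pair the incoming endpoints with the outgoing ones. Join each pair by an arc which misses the axis and along which $\theta$ strictly increases, by less than $2\pi$ in total. For a generic choice these arcs form a tangle $T_j'$, to which we give the color of $L\cap B_j$. There are $N$ arcs in total. Replacing each $L\cap B_j$ by $T_j'$, we obtain a link $L'=L_1'\cup L_2'$, whose colors may be empty. We may assume that its vertical projection is a diagram $D$. Let $D_i$ be the part of $D$ which represents $L_i'$. Each replacement takes place in a ball disjoint from the other color, so
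\begin{equation}\label{E:writhe}
	w(D)-w(D_1)-w(D_2)\ =\ 2\lk(L_1',L_2')\ =\ 2\lk(L_1,L_2).
\end{equation}

\begin{lemma}\label{L:seifert}
The diagram $D$ has at most $3N/2$ Seifert circles, and $D_i$ has at most $3N_i/2$.
\end{lemma}

\begin{proof}
The columns project to the squares of a planar grid. The diagram $D$ crosses the lines of this grid in at most $N$ points. A Seifert circle which crosses a line does so at least twice. Hence there are at most $N/2$ such circles.

Every other Seifert circle lies in one square, and $\theta$ strictly increases along it. In each square draw a ray from the center which misses the crossings and the projections of the short segments. The circle must meet this ray. Each of the $N$ arcs meets the ray of its square at most once, so there are at most $N$ circles of this kind. The same count applies to $D_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:s}}\label{SS:prs}
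Let $K_j$ be the link associated in Subsection~\ref{SS:tangle} to the replacement of $L\cap B_j$ by $T_j'$. Let $\kappa_i$ be the sum of the numbers $\nu(K_j)$ over the cubes of color $i$. Apply Lemma~\ref{L:tangle} in one cube after another, and then use (c) and Lemma~\ref{L:seifert}. We obtain
\[
	\big|\,\nu(L)-w(D)-\kappa_1-\kappa_2\,\big|\ \le\ \frac52\,N,\qquad
	\big|\,\nu(L_i)-w(D_i)-\kappa_i\,\big|\ \le\ \frac52\,N_i .
\]
In the difference $\nu(L)-\nu(L_1)-\nu(L_2)$ the terms $\kappa_i$ cancel. By \eqref{E:writhe}, the left hand side of \eqref{E:s} is at most $5N\le15\ell$. It remains to take the infimum over the separated representatives of $L$.\hfill$\square$

\begin{corollary}\label{C:torus}
For coprime $p,q\ge1$,
\[
	\frac{p+q}{15}\ \le\ G\big(T(2p,2q)\big)\ \le\ 2\pi(p+q).
\]
\end{corollary}

\begin{proof}
The link $L=T(2p,2q)$ consists of two parallel copies of $T(p,q)$. Give them opposite orientations. Then $\lk(L_1,L_2)=-pq$ and $L$ bounds an annulus. One oriented band move turns $L$ into the unknot, so $\nu(L)\ge-2$ by (b). By (a) and (d), $\nu(L_i)=pq-p-q$. Theorem~\ref{T:s} gives
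\[
	15\,G(L)\ \ge\ -2-2(pq-p-q)+2pq\ =\ 2(p+q-1)\ \ge\ p+q.
\]

For the upper bound, the complement of the Hopf link $O_1\cup O_2$ of Subsection~\ref{SS:prtwobridge} is foliated by tori. Put the two components of $L$ on different tori, and move one torus towards $O_1$ and the other towards $O_2$. In the limit the components cover $O_1$ and $O_2$ with multiplicities $p$ and $q$. Their total length tends to $2\pi(p+q)$ and their distance tends to $1$.
\end{proof}

\begin{corollary}\label{C:alternating}
If $L=L_1\cup L_2$ is a non-split alternating colored link, then
\[
	G(L)\ \ge\ \frac1{15}\,\big|\lk(L_1,L_2)\big|.
\]
\end{corollary}

\begin{proof}
Set $\lambda:=\lk(L_1,L_2)$, and let $L^-$ be obtained from $L$ by reversing the orientation of $L_2$. By a theorem of Murasugi \cite{Mur}, $\sigma(L^-)=\sigma(L)+2\lambda$. Hence $\nu(L)-\nu(L^-)=2\lambda$ by (e). The numbers $\nu(L_i)$ do not change, by (a). Therefore the expressions inside the absolute value in \eqref{E:s} for $L$ and for $L^-$ differ by $2\lambda-4\lambda=-2\lambda$. Thus $2|\lambda|\le30\,G(L)$.
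\end{proof}

\end{document}
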